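\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\let\leq\leqslant
\let\geq\geqslant
\newcommand{\sat}{\operatorname{sat}^*}
\newcommand{\med}{\operatorname{med}}
\def\rmlabel{\upshape({\itshape \roman*\,})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newenvironment{proofclaim}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\blacksquare$}}{\end{proof}}

\title{Induced saturation in the hypergrid is not monotone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a poset $P$, let $\operatorname{sat}^*([t]^n,P)$ be the smallest size of a maximal subset of the hypergrid $[t]^n$ with no induced copy of $P$. \c{C}i\c{c}eksiz, Falgas-Ravry, Lato and Sharifzadeh conjectured that this function is non-decreasing in both $t$ and $n$. We show that the conjecture fails in each variable, at every side length $t\geq 2$.

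For the $k$-element chain and large $n$, the dependence on $t$ is the opposite of the conjectured one. The saturation number is non-increasing in $t$, its logarithm has order $k/t+\log k$, and it equals $2k-4$ precisely when $3\leq k\leq t+2$. For fixed $t$ it is $2^{(\gamma_t+o(1))k}$, where $\gamma_t\geq 1/t$ and $\gamma_{mt}\leq\gamma_t/m$ for every positive integer $m$. The main tool is a variational formula for $\gamma_t$ in which the saturation condition no longer appears.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{saturation} problem asks how small a structure can be if it avoids a given pattern and is maximal with this property. The subject goes back to Erd\H{o}s, Hajnal and Moon~\cite{ehm}, who solved the problem for graphs with no clique of a given order. Gerbner, Keszegh, Lemons, Palmer, P\'alv\"olgyi and Patk\'os~\cite{gklppp} took up the question for chains in the Boolean lattice, and Ferrara, Kay, Kramer, Martin, Reiniger, Smith and Sullivan~\cite{fkkm} extended it to arbitrary induced subposets.

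This paper concerns the \emph{hypergrid} $[t]^n$, the product of $n$ chains with $t$ elements each. We take its points to be the vectors in $\{0,\dots,t-1\}^n$, ordered coordinatewise, so $t=2$ gives the Boolean lattice. A family $\mathcal F\subseteq[t]^n$ is \emph{induced $P$-saturated} if it has no induced subposet isomorphic to $P$, while every family in $[t]^n$ properly containing $\mathcal F$ has one. When $P$ embeds in $[t]^n$, the least size of such a family is denoted by $\sat([t]^n,P)$.

In the Boolean lattice, Keszegh, Lemons, Martin, P\'alv\"olgyi and Patk\'os~\cite{klmpp} showed that this function is either bounded or at least $\log_2 n$. Freschi, Piga, Sharifzadeh and Treglown~\cite{fpst} raised the second alternative to $\Omega(\sqrt n)$, and Ivan and Jaffe~\cite{ij} recently gave a poset attaining that order. \c{C}i\c{c}eksiz, Falgas-Ravry, Lato and Sharifzadeh~\cite{cfls} established the corresponding dichotomy for all side lengths.

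\begin{theorem}[\cite{cfls}]\label{thm:cfls}
For every poset $P$ and every $t\geq2$, the function $n\mapsto\sat([t]^n,P)$ is either eventually constant or $\Omega(\sqrt n)$.
\end{theorem}

Enlarging the host leaves more points whose addition must create a copy of $P$, so one might expect saturation to become more expensive. The same authors conjectured that it never becomes cheaper.

\begin{conjecture}[{\cite[Conjecture~1.9]{cfls}}]\label{conj}
For every poset $P$, the function $(n,t)\mapsto\sat([t]^n,P)$ is non-decreasing in both $n$ and $t$, in the range where it is defined.
\end{conjecture}

We disprove Conjecture~\ref{conj} using the $k$-element chain $C_k$. It is known that $\sat([t]^n,C_k)\leq 2^{k-2}$ for all $t$~\cite{cfls}. We write $s_t(k)$ for the value of $\sat([t]^n,C_k)$ when $n$ is large. In the Boolean case, where these families are called saturated Sperner systems, it was shown in~\cite{gklppp} that
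$$2^{(k-3)/2}\leq s_2(k)\leq 2^{k-2}.$$
Morrison, Noel and Scott~\cite{mns} reduced the exponent in the upper bound to $\frac14\log_2 15<0.977$, and Martin and Veldt~\cite{mv} reduced it below $0.962$. Our first result shows how $s_t(k)$ depends on the side length.

\begin{theorem}\label{thm:side}
Let $t\geq2$ and $k\geq3$. Then
\begin{enumerate}[label=\rmlabel]
\item\label{it:mono} $s_{t+1}(k)\leq s_t(k)$;
\item\label{it:exact} $s_t(k)\geq 2k-4$, with equality if and only if $k\leq t+2$;
\item\label{it:bounds} $2^{(k-3)/t}\leq s_t(k)\leq(2k-4)\,2^{(k-3)/\lfloor t/2\rfloor}$.
\end{enumerate}
In particular, for every $t\geq2$ and all sufficiently large $n$,
$$\sat([t+1]^n,C_{t+3})=2t+2<\sat([t]^n,C_{t+3}).$$
\end{theorem}

For example, the six points $(j,0,\dots,0)$ and $(j,2,\dots,2)$ with $j\in\{0,1,2\}$ form a $C_5$-saturated family in $[3]^n$, whereas six points do not suffice in $[2]^n$ for large $n$. Parts~\ref{it:exact} and~\ref{it:bounds} give $\log s_t(k)=\Theta(k/t+\log k)$, uniformly in $t$ and $k$. The next theorem describes the exponential growth rate more precisely.

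\begin{theorem}\label{thm:rate}
For every $t\geq2$ the limit $\gamma_t:=\lim_{k\to\infty}\frac1k\log_2s_t(k)$ exists, and
$$\gamma_t\geq\frac1t\qquad\text{and}\qquad\gamma_{mt}\leq\frac{\gamma_t}{m}\quad\text{for all }m\in\mathbb N.$$
Moreover, as $t\to\infty$, the product $t\gamma_t$ converges to a constant $\kappa$ with $1\leq\kappa\leq2\gamma_2<2$.
\end{theorem}

Thus doubling the side length replaces $s_t(k)$ by roughly its square root, or by something smaller. Monotonicity in the dimension also fails by an exponential factor.

\begin{theorem}\label{thm:dim}
For every $t\geq2$ there are $\varepsilon,C>0$ such that the following holds for all sufficiently large $d$. If $k=(t-1)d+1$ and $n\geq Cd$, then
$$\sat([t]^n,C_k)\leq 2^{-\varepsilon d}\,\sat([t]^d,C_k).$$
\end{theorem}

For $t=2$, Theorem~\ref{thm:dim} already follows from the construction in~\cite{mns} and a short counting argument.

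\smallskip

Our proofs replace saturated families by integer-valued functions. For $x\in[t]^d$, let $|x|$ be the sum of the coordinates of $x$, and let $\overline x$ be the point with $\overline x_i=t-1-x_i$. A \emph{score of height $h$} is a non-decreasing function $A\colon[t]^d\to\{0,\dots,h\}$ such that
$$A(x)\leq|x|\quad\text{and}\quad h-A(x)\leq|\overline x|\qquad\text{for all }x\in[t]^d.$$
A point is \emph{low} for $A$ if it is minimal among the points with the same value of $A$, and \emph{high} if it is maximal among them. We denote the sets of low and high points by $L(A)$ and $H(A)$.

\begin{theorem}\label{thm:var}
For every $t\geq2$,
$$\gamma_t=\inf_A\frac{\log_2\max\{|L(A)|,|H(A)|\}}{h},$$
where $A$ ranges over all scores of all heights $h\geq1$ on the grids $[t]^d$, $d\in\mathbb N$.
\end{theorem}

We first show that saturated families in high dimension correspond to scores which can always be climbed and descended in steps of size at most one. This builds on the division of a saturated Sperner system into small and large sets in~\cite{mns}, and on the separating coordinates of~\cite{fpst,cfls}. Theorem~\ref{thm:var} says that the condition on steps can be dropped without changing the growth rate. That is what allows us to rescale a score when the side length is multiplied.

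\subsection*{Notation}
The least and greatest points of a grid are $0$ and $\overline0$. If $y<x$ and $|x|=|y|+1$, then $y$ is a \emph{lower neighbour} of $x$ and $x$ is an \emph{upper neighbour} of $y$. Note that $x$ is low for a score exactly when none of its lower neighbours has the same value, and similarly for high points.

A score $A$ is \emph{graded} if every $x\neq0$ has a lower neighbour $y$ with $A(y)\geq A(x)-1$, and every $x\neq\overline0$ has an upper neighbour $y$ with $A(y)\leq A(x)+1$. Any non-decreasing integer-valued function with these two properties and with $A(0)=0$ is a graded score of height $A(\overline0)$. An example is $\min\{|x|,h\}$ when $(t-1)d\geq h$. The \emph{cost} of $A$ is $|L(A)|+|H(A)|$, and $g_t(h)$ is the least cost of a graded score of height $h$ on a grid $[t]^d$, over all $d\geq0$. Finally, $\med(a,b,c)$ is the median of three numbers.

\section{The proofs}

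\subsection{From saturated families to scores}

The aim of this subsection is the following lemma.

\begin{lemma}\label{lem:reduce}
Let $t\geq2$ and $k\geq3$. If $n\geq g_t(k-3)^2$, then $\sat([t]^n,C_k)=g_t(k-3)$. In particular, $s_t(k)=g_t(k-3)$.
\end{lemma}

We begin with some properties of graded scores.

\begin{lemma}\label{lem:basic}
Let $A$ be a graded score of height $h$ on $[t]^d$.
\begin{enumerate}[label=\rmlabel]
\item\label{it:chain} For every $z\in[t]^d$ there are low points $x^0<\dots<x^{A(z)}\leq z$ and high points $z\leq y^{A(z)}<\dots<y^h$, where $A(x^j)=j$ and $A(y^j)=j$.
\item\label{it:trunc} If $h\geq1$, then $\min\{A,h-1\}$ is a graded score of height $h-1$ whose cost is smaller than that of $A$ by at least $2$. Hence $g_t(h)\geq g_t(h-1)+2$.
\item\label{it:family} If $n>d$, then $\sat([t]^n,C_{h+3})$ is at most the cost of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
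For~\ref{it:chain}, choose a low point below $z$ with value $A(z)$. If this value is positive, then the point has a lower neighbour whose value is exactly one less, and we repeat. The high points are found in the same way.

For~\ref{it:trunc}, the function $A':=\min\{A,h-1\}$ is clearly a graded score. A low point of $A'$ is low for $A$ and, since $A$ is graded, its $A$-value is at most $h-1$. A high point of $A'$ is either $\overline0$ or a high point of $A$ with value at most $h-2$. By~\ref{it:chain}, $A$ has a low point of value $h$ and a high point of value $h-1$, and both are lost.

For~\ref{it:family}, write $[t]^n=[t]^d\times[t]^{n-d}$ and set
$$\mathcal F:=\{(x,0):x\in L(A)\}\cup\{(y,\overline0):y\in H(A)\}.$$
Distinct comparable low points have different values, and so do distinct comparable high points. Also, $(x,0)<(y,\overline0)$ implies $A(x)\leq A(y)$. Hence a chain in $\mathcal F$ has at most $h+2$ members. If $(z,w)\notin\mathcal F$, then~\ref{it:chain} provides $A(z)+1$ members below $(z,w)$ and $h-A(z)+1$ members above it, which together with $(z,w)$ form a copy of $C_{h+3}$.
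\end{proof}

Call a coordinate $i$ \emph{separating} for $\mathcal F\subseteq[t]^n$ if there are $x,y\in\mathcal F$ with $x_i>y_i$ and $x_j\leq y_j$ for all $j\neq i$. The next lemma was proved for $t=2$ in~\cite{fpst} and extended to all $t$ in~\cite{cfls}. We recall the argument in order to have an explicit bound.

\begin{lemma}[\cite{fpst,cfls}]\label{lem:sep}
If every coordinate is separating for $\mathcal F\subseteq[t]^n$, then
$$n\leq\max\{2(|\mathcal F|-1),|\mathcal F|^2/4\}.$$
\end{lemma}

\begin{proof}
For each $i$ choose one such pair $x,y$ and draw an arc from $x$ to $y$. These $n$ arcs are distinct. The $i$th coordinate decreases along the arc chosen for $i$ and along no other arc. So the ends of an arc are never joined, in the same direction, by a directed path with at least two arcs. By~\cite[Theorem~1.7]{fpst}, an $N$-vertex digraph with this property has at most $\max\{2(N-1),\lfloor N^2/4\rfloor\}$ arcs.
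\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Put $g:=g_t(k-3)$ and note that $g\geq2$. Take a graded score $A$ on $[t]^d$ of height $k-3$ and cost $g$. Deleting a coordinate on which $A$ does not depend leaves a graded score of the same cost, so we may assume that $A$ depends on every coordinate.

Given $i$, choose neighbours $z<z'$ differing in coordinate $i$ with $A(z)<A(z')$. Take a low point $x\leq z'$ of value $A(z')$ and a high point $y\geq z$ of value $A(z)$. Then $x\not\leq y$, and $i$ is the only coordinate in which $x$ exceeds $y$. It follows that $d\leq|L(A)||H(A)|\leq g^2/4<n$. Lemma~\ref{lem:basic}\ref{it:family} now gives $\sat([t]^n,C_k)\leq g$.

For the converse, let $\mathcal F\subseteq[t]^n$ be a $C_k$-saturated family of minimum size. Since $|\mathcal F|\leq g$, Lemma~\ref{lem:sep} provides a coordinate that is not separating, say the last one. Write points as $(z,u)$ with $z\in[t]^{n-1}$. Distinct members of $\mathcal F$ then have distinct first parts $z$. Call a member \emph{small} if $u=0$ and \emph{large} otherwise. For $z\in[t]^{n-1}$, let $a(z)$ be the greatest size of a chain of small members with first parts at most $z$. Let $b(z)$ be the greatest size of a chain of large members with first parts at least $z$.

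\begin{claim}
For every $z$ we have $a(z)+b(z)=k-1$.
\end{claim}

\begin{proofclaim}
The union of the two chains is a chain, so $a(z)+b(z)\leq k-1$. As the last coordinate is not separating, either no large member has first part at most $z$, or no small member has first part at least $z$. Set $p:=(z,1)$ in the first case and $p:=(z,0)$ in the second. Then $p\notin\mathcal F$, all members below $p$ are small, and all members above $p$ are large. Since $p$ lies in a copy of $C_k$ in $\mathcal F\cup\{p\}$, we get $a(z)+b(z)\geq k-1$.
\end{proofclaim}

The function $a$ is non-decreasing. Suppose that $x\neq0$ and that $a$ is smaller at every lower neighbour of $x$ than at $x$. A longest chain counted by $a(x)$ must then end at $(x,0)$, so $(x,0)\in\mathcal F$. Removing this member shows that $a(y)\geq a(x)-1$ for some lower neighbour $y$ of $x$.

By the claim, we may argue dually with $b$. If $x\neq\overline0$ and $a$ is larger at every upper neighbour of $x$, then $x$ is the first part of a large member, and $a(y)\leq a(x)+1$ for some upper neighbour $y$.

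Therefore $a-a(0)$ is a graded score. Both $a(0)$ and $b(\overline0)$ lie in $\{0,1\}$; set $e:=2-a(0)-b(\overline0)$. The score has height $k-3+e$. Each of its low points is the first part of a small member, except for $0$ when $a(0)=0$. Each of its high points is the first part of a large member, except for $\overline0$ when $b(\overline0)=0$. So its cost is at most $|\mathcal F|+e$, and Lemma~\ref{lem:basic}\ref{it:trunc} gives
\[|\mathcal F|\geq g_t(k-3+e)-e\geq g.\qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:side}}

The upper bound in part~\ref{it:bounds} comes from the following construction.

\begin{lemma}\label{lem:run}
For all $m,d\in\mathbb N$ there is a graded score on $[2m]^d$ of height $m(d+1)-1$ and cost at most $2md\cdot2^d$.
\end{lemma}

\begin{proof}
Write $x_i=mb_i+r_i$ with $b_i\in\{0,1\}$ and $0\leq r_i<m$. Let $\ell$ be the largest index such that $b_1=\dots=b_\ell$, and define
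$$A(x):=m(b_1+\dots+b_d)+\begin{cases}\max\{r_1,\dots,r_\ell\}&\text{if }b_1=0,\\ \min\{r_1,\dots,r_\ell\}&\text{if }b_1=1.\end{cases}$$
For fixed $b$ the second term is non-decreasing in $r$, and it always lies between $0$ and $m-1$. Hence $A$ is non-decreasing. Also $A(0)=0$ and $A(\overline x)=m(d+1)-1-A(x)$. By this symmetry, it is enough to check the condition on lower neighbours and to count the low points.

Let $x\neq0$. If some $r_i$ is positive, then lowering $x_i$ by one reduces $A$ by at most one. Otherwise, let $j$ be the first index with $b_j=1$, and lower $x_j$ from $m$ to $m-1$. The first term of $A$ falls by $m$, while the second rises from $0$ to $m-1$. So $A$ is graded.

Now let $x$ be low, so that lowering any positive $r_i$ reduces the second term. If $b_1=0$, then at most one $r_i$ is positive. If $b_1=1$, then $r_1=\dots=r_\ell$ and the remaining $r_i$ are zero. In both cases there are at most $md$ choices of $r$ for each $b$.
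\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:side}]
Set $h:=k-3$. By Lemma~\ref{lem:reduce} we may work with $g_t(h)$.

For~\ref{it:mono}, let $A$ be a graded score on $[t]^d$. Define $\pi\colon[t+1]^d\to[t]^d$ by replacing each entry $t$ with $t-1$. Moving a coordinate between $t-1$ and $t$ does not change $A\circ\pi$. So the low points of $A\circ\pi$ have no entry $t$, and its high points have no entry $t-1$. They are mapped bijectively by $\pi$ to $L(A)$ and $H(A)$ respectively, and $A\circ\pi$ is graded.

For~\ref{it:exact}, Lemma~\ref{lem:basic}\ref{it:chain} shows that a graded score of height $h$ has a low point and a high point of each value. Thus $g_t(h)\geq2h+2=2k-4$. If $h\leq t-1$, then equality is attained by $\min\{x,h\}$ on $[t]^1$.

Conversely, suppose that $h\geq1$ and that $A$ has cost $2h+2$. It has a unique low point $x$ of value $h$ and a unique high point $y$ of value $h-1$. Every point lies above $x$ or below $y$, and $x_i>y_i$ for some $i$. The point whose $i$th coordinate is $x_i$ and whose other coordinates vanish is not below $y$, so it is above $x$. Hence $h\leq|x|=x_i\leq t-1$.

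We turn to the lower bound in~\ref{it:bounds}, which extends the Boolean bound of~\cite{gklppp}. We may assume that $h\geq1$. Put $\theta:=2^{-2/t}$. Let $Z\in[t]^d$ be a random point with independent coordinates such that $\mathbb P(Z_i\geq j)=\theta^j$ for $0\leq j\leq t-1$. Since $\theta^j+\theta^{t-j}\geq2\theta^{t/2}=1$, we have
$$\mathbb P(Z_i\leq t-1-j)=1-\theta^{t-j}\leq\theta^j\qquad\text{for }1\leq j\leq t-1.$$
Consequently $\mathbb P(Z\geq x)=\theta^{|x|}$ and $\mathbb P(Z\leq y)\leq\theta^{|\overline y|}$ for all $x$ and $y$.

Let $A$ be a score of height $h$ on $[t]^d$. If $A(Z)\geq h/2$, then $Z$ lies above a low point $x$ with $|x|\geq h/2$. Otherwise $Z$ lies below a high point $y$ with $|\overline y|\geq h/2$. A union bound gives $1\leq(|L(A)|+|H(A)|)\,\theta^{h/2}$, so the cost of $A$ is at least $2^{h/t}$.

For the upper bound, put $m:=\lfloor t/2\rfloor$ and $d:=\lfloor h/m\rfloor$. If $d=0$, then~\ref{it:exact} applies. Otherwise $m(d+1)-1\geq h$, and part~\ref{it:mono}, Lemma~\ref{lem:basic}\ref{it:trunc} and Lemma~\ref{lem:run} give
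\[g_t(h)\leq g_{2m}(h)\leq2md\cdot2^d\leq(2k-4)\,2^{h/m}.\qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:var}}

Given scores $A$ and $B$ with the same side length, define $(A\oplus B)(x,y):=A(x)+B(y)$. This is a score whose height is the sum of the two heights, and it is graded if $A$ and $B$ are. Moreover,
\begin{equation}\label{eq:sum}
L(A\oplus B)=L(A)\times L(B)\quad\text{and}\quad H(A\oplus B)=H(A)\times H(B).
\end{equation}
For $t=2$ this corresponds to the product construction in~\cite{mns}. It follows that $g_t(h+h')\leq g_t(h)g_t(h')$. By Fekete's lemma and Lemma~\ref{lem:reduce}, the limit $\gamma_t$ exists and
\begin{equation}\label{eq:fekete}
\gamma_t=\inf_{h\geq1}\frac{\log_2g_t(h)}{h}.
\end{equation}

The next lemma turns many copies of an arbitrary score into a graded score, at only polynomial extra cost.

\begin{lemma}\label{lem:smooth}
Let $A$ be a score of height $h\geq1$ on $X=[t]^d$. There is a constant $K$ such that, for every $\ell\in\mathbb N$, there is a graded score $B_\ell$ of side length $t$ and height $(\ell+2)h$ with
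$$|L(B_\ell)|\leq K(\ell+1)^{2h}|L(A)|^\ell\quad\text{and}\quad|H(B_\ell)|\leq K(\ell+1)^{2h}|H(A)|^\ell.$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Graded scores of least cost show, by~\eqref{eq:fekete}, that the infimum in the theorem is at most $\gamma_t$. For the reverse inequality, apply~\eqref{eq:fekete} to the scores $B_\ell$ of Lemma~\ref{lem:smooth} and let $\ell\to\infty$.
\end{proof}

To prove Lemma~\ref{lem:smooth}, we add copies of $A$ to a graded score one at a time. Usually the earlier coordinates supply the required steps. They cannot do so at their least or greatest point, so we modify the sum whenever the running total is close to either end of its range. We then show that the modification can matter only boundedly many times.

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
For integers $N\geq2h$ and $0\leq v\leq N$, and for $x\in X$, define
$$\varphi_N(v,x):=\begin{cases}
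\med\big(v+A(x),\ h,\ v+|x|\big)&\text{if }v\leq h,\\
v+A(x)&\text{if }h\leq v\leq N-h,\\
\med\big(v+A(x),\ N,\ v+h-|\overline x|\big)&\text{if }v\geq N-h.
\end{cases}$$
Since $A$ is a score, we have
$$\max\{0,h-|\overline x|\}\leq A(x)\leq\min\{h,|x|\}.$$
This shows that the three formulae agree at $v=h$ and $v=N-h$, and that
\begin{equation}\label{eq:ends}
\varphi_N(0,x)=\min\{h,|x|\}\quad\text{and}\quad\varphi_N(N,x)=N+\max\{0,h-|\overline x|\}.
\end{equation}
The function $\varphi_N$ is non-decreasing in $v$ and in $x$, and it increases by at most one when $v$ increases by one.

Fix a graded score $B_0$ of height $2h$ on a grid $Y$ of side length $t$, and put $N_j:=(j+2)h$. Define $B_j$ on $Y\times X^j$ recursively by
$$B_j(w,x):=\varphi_{N_{j-1}}\big(B_{j-1}(w),x\big)\qquad\text{for }w\in Y\times X^{j-1}\text{ and }x\in X.$$

\begin{claim}
Each $B_j$ is a graded score of height $N_j$.
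\end{claim}

\begin{proofclaim}
We use induction on $j$. The function $B_j$ is non-decreasing, and~\eqref{eq:ends} gives $B_j(0)=0$ and $B_j(\overline0)=N_j$. Let $(w,x)\neq0$. If $w\neq0$, move $w$ to a lower neighbour at which $B_{j-1}$ falls by at most one; then $B_j$ also falls by at most one. If $w=0$, then by~\eqref{eq:ends} any lower neighbour of $x$ will do. Upper neighbours are treated in the same way, using the second identity in~\eqref{eq:ends} when $w=\overline0$.
\end{proofclaim}

Consider a point $(y,x^1,\dots,x^\ell)\in Y\times X^\ell$. Set $v_j:=B_j(y,x^1,\dots,x^j)$ and $e_j:=N_j-v_j$. Call an index $j\in\{1,\dots,\ell\}$ \emph{exceptional} if either $v_{j-1}<h$ and $x^j\neq0$, or $e_{j-1}<h$ and $x^j\neq\overline0$.

\begin{claim}\label{claim:exc}
At most $2h$ indices are exceptional.
\end{claim}

\begin{proofclaim}
If $v_{j-1}\geq h$, then $v_j\geq\varphi_{N_{j-1}}(h,x^j)\geq h$. If $v_{j-1}<h$, then
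$$v_j=\med\big(v_{j-1}+A(x^j),\ h,\ v_{j-1}+|x^j|\big).$$
This equals $v_{j-1}$ when $x^j=0$, and it is at least $v_{j-1}+1$ otherwise. So at most $h$ indices are exceptional for the first reason.

Similarly, $e_{j-1}\geq h$ implies $e_j\geq h$, while for $e_{j-1}<h$ we have
$$e_j=\med\big(e_{j-1}+h-A(x^j),\ h,\ e_{j-1}+|\overline{x^j}|\big).$$
The same argument shows that at most $h$ indices are exceptional for the second reason.
\end{proofclaim}

We now count the low points of $B_\ell$. First choose $y$, the set of exceptional indices, and the points $x^j$ at those indices. By Claim~\ref{claim:exc}, there are at most $|Y|(\ell+1)^{2h}|X|^{2h}$ ways to do this. Then choose the remaining $x^j$ in increasing order of $j$, so that $v_{j-1}$ is known when $x^j$ is chosen.

If $v_{j-1}<h$, then $x^j=0$, and if $e_{j-1}<h$, then $x^j=\overline0$. Otherwise $v_j=v_{j-1}+A(x^j)$. The value of $B_\ell$ depends on $x^j$ only through $v_j$, so in this case $x^j$ must be low for $A$. Each remaining index therefore gives at most $|L(A)|$ choices. High points are counted in the same way, and we may take $K:=|Y||X|^{2h}$.
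\end{proof}

\subsection{Proof of Theorems~\ref{thm:rate} and~\ref{thm:dim}}

We first record the following bounds.

\begin{lemma}\label{lem:small}
We have $\gamma_2\leq\frac14\log_215$ and $\gamma_3\leq\frac14\log_26$.
\end{lemma}

\begin{proof}
If $A$ is a score of height $h$, then so is $A^*(x):=h-A(\overline x)$, and this operation exchanges the numbers of low and high points. By~\eqref{eq:sum} and Theorem~\ref{thm:var} applied to $A\oplus A^*$,
$$\gamma_t\leq\frac{\log_2(|L(A)||H(A)|)}{2h}.$$
On $[2]^4$, let $A(x):=2$ if $x_1+x_2\geq1$ and $x_3+x_4\geq1$, and let $A(x):=0$ otherwise. This is a score of height $2$ with five low points and three high points, which recovers the bound of~\cite{mns}.

On $[3]^2$, let $A(x):=2$ if $x_1,x_2\geq1$, and let $A(x):=0$ otherwise. This is a score of height $2$. Its low points are $(0,0)$ and $(1,1)$, and its high points are $(0,2)$, $(2,0)$ and $(2,2)$.
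\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
We have seen that $\gamma_t$ exists. Theorem~\ref{thm:side} gives $\gamma_{t+1}\leq\gamma_t$ and $\gamma_t\geq1/t$.

Let $A$ be a score of height $h\geq1$ on $[t]^d$. For $x\in[mt]^d$, put $\pi(x):=(\lfloor x_1/m\rfloor,\dots,\lfloor x_d/m\rfloor)$. Then $|x|\geq m|\pi(x)|$ and $|\overline x|\geq m|\overline{\pi(x)}|$, so $A'(x):=mA(\pi(x))$ is a score of height $mh$. The low points of $A'$ are the least points of the fibres of $\pi$ over $L(A)$, and its high points are the greatest points of the fibres over $H(A)$. Theorem~\ref{thm:var} now yields $\gamma_{mt}\leq\gamma_t/m$.

For $T\geq t$ it follows that $\gamma_T\leq\gamma_{\lfloor T/t\rfloor t}\leq\gamma_t/\lfloor T/t\rfloor$. Hence $\limsup_{T\to\infty}T\gamma_T\leq t\gamma_t$ for every $t$, and so $T\gamma_T$ converges to $\kappa:=\inf_{t\geq2}t\gamma_t$. Finally, $1\leq\kappa\leq2\gamma_2<2$ by Lemma~\ref{lem:small}.
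\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Let $k=(t-1)d+1$. The copies of $C_k$ in $[t]^d$ are exactly its maximal chains. So if $\mathcal F\subseteq[t]^d$ is $C_k$-saturated, every point outside $\mathcal F$ has a neighbour in $\mathcal F$. A point has at most $2d$ neighbours, and therefore
\begin{equation}\label{eq:dom}
\sat([t]^d,C_k)\geq\frac{t^d}{2d+1}.
\end{equation}

Next we check that $(t-1)\gamma_t<\log_2t$. For $t\in\{2,3\}$ this follows from Lemma~\ref{lem:small}. For $t\geq4$ we have
$$\gamma_t\leq\frac{\gamma_2}{\lfloor t/2\rfloor}<\frac{2}{t-1}\leq\frac{\log_2t}{t-1}.$$
By~\eqref{eq:fekete}, there is thus a graded score $B$ on some $[t]^{d_0}$, of height $h_0\geq1$ and cost $c$, such that $c^{(t-1)/h_0}<t$.

Take the sum of $q:=\lceil(k-3)/h_0\rceil$ copies of $B$, and reduce its height to $k-3$ using Lemma~\ref{lem:basic}\ref{it:trunc}. By~\eqref{eq:sum} and Lemma~\ref{lem:basic}\ref{it:family}, for all $n>qd_0$,
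$$\sat([t]^n,C_k)\leq c^q\leq c\cdot\big(c^{(t-1)/h_0}\big)^d.$$
Since $qd_0=O(d)$, comparing this with~\eqref{eq:dom} completes the proof.
\end{proof}

\section{Concluding remarks}

We have not determined $\gamma_t$ for any value of $t$. For even $t$, Theorem~\ref{thm:rate} gives
$$\frac1t\leq\gamma_t\leq\frac{2\gamma_2}{t},$$
so any improvement of the Boolean exponent carries over to larger grids. For instance, the bound of Martin and Veldt~\cite{mv} gives $\kappa<1.924$. If the Boolean lower bound of~\cite{gklppp} has the right exponent, that is, if $\gamma_2=1/2$, then $\gamma_t=1/t$ for every even $t$ and $\kappa=1$.

Theorem~\ref{thm:side} shows that $s_{t+1}(k)<s_t(k)$ for at least one $k$, and Theorem~\ref{thm:rate} gives an exponential gap between side lengths $t$ and $2t$. We expect an exponential gap between consecutive side lengths as well.

\begin{conjecture}
For every $t\geq2$ we have $\gamma_{t+1}<\gamma_t$.
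\end{conjecture}

Finally, all of our counterexamples are chains, whose saturation numbers are bounded in $n$. They leave open whether Conjecture~\ref{conj} holds at the level of orders of magnitude.

\begin{question}
Is $\sat([t]^n,P)=O\big(\sat([t+1]^n,P)\big)$ as $n\to\infty$, for every poset $P$ and every $t\geq2$? In particular, can a poset have unbounded induced saturation number in the Boolean lattice but bounded induced saturation number in $[3]^n$?
\end{question}

\begin{thebibliography}{99}

\bibitem{cfls} R.~A.~\c{C}i\c{c}eksiz, V.~Falgas-Ravry, S.~Lato and M.~Sharifzadeh, Induced poset saturation in the hypergrid, arXiv:2604.12641 (2026).

\bibitem{ehm} P.~Erd\H{o}s, A.~Hajnal and J.~W.~Moon, A problem in graph theory, \emph{Amer. Math. Monthly} \textbf{71} (1964), 1107--1110.

\bibitem{fkkm} M.~Ferrara, B.~Kay, L.~Kramer, R.~R.~Martin, B.~Reiniger, H.~C.~Smith and E.~Sullivan, The saturation number of induced subposets of the Boolean lattice, \emph{Discrete Math.} \textbf{340} (2017), 2479--2487.

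\bibitem{fpst} A.~Freschi, S.~Piga, M.~Sharifzadeh and A.~Treglown, The induced saturation problem for posets, \emph{Combinatorial Theory} \textbf{3} (2023), no.~3.

\bibitem{gklppp} D.~Gerbner, B.~Keszegh, N.~Lemons, C.~Palmer, D.~P\'alv\"olgyi and B.~Patk\'os, Saturating Sperner families, \emph{Graphs Combin.} \textbf{29} (2013), 1355--1364.

\bibitem{ij} M.-R.~Ivan and S.~Jaffe, The bounded-linear dichotomy in poset saturation is false, arXiv:2612.44961.

\bibitem{klmpp} B.~Keszegh, N.~Lemons, R.~R.~Martin, D.~P\'alv\"olgyi and B.~Patk\'os, Induced and non-induced poset saturation problems, \emph{J. Combin. Theory Ser. A} \textbf{184} (2021), 105497.

\bibitem{mv} R.~R.~Martin and N.~Veldt, preprint on the minimum size of saturated $k$-Sperner systems (2024).

\bibitem{mns} N.~Morrison, J.~A.~Noel and A.~Scott, On saturated $k$-Sperner systems, \emph{Electron. J. Combin.} \textbf{21} (2014), no.~3, P3.22.

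\end{thebibliography}

\end{document}
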